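\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\fim}{\hfill$\diamond$}

\begin{document}

\title{Locally convex curves and Brockett's problem\\ on steering diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

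\begin{abstract}
A time-dependent feedback $u(t,x)$ moves all states of a linear system
$\dot x=Ax+Bu$ at once, and so defines a diffeomorphism of $\RR^d$.
In his work on the Liouville equation, Brockett asked which diffeomorphisms
arise in this way.
We prove that, for a controllable system, every orientation preserving
diffeomorphism does, exactly and in any prescribed time, unless $d=2$ and
$B$ has rank one. In that case some real analytic, area preserving
diffeomorphisms never arise.
We also determine when the feedback can be chosen to depend smoothly on
the diffeomorphism, and prove a local version for nonlinear systems with drift.

For a single input, linear feedbacks correspond to locally convex curves.
The proof adapts an idea used by Goulart and Saldanha to study families of
such curves: one letter in the itinerary of a curve can be traded for any
number of loops. The exceptional system is the one for which their
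CW complex has no edges.
\end{abstract}

\section{Introduction}
\label{sect:intro}

Let $A$ and $B$ be real matrices of sizes $d\times d$ and $d\times p$.
The system
\begin{equation}
\label{eq:system}
\dot x=Ax+Bu,\qquad x\in\RR^d,\quad u\in\RR^p,
\end{equation}
is \emph{controllable} if the columns of $B,AB,\ldots,A^{d-1}B$ span $\RR^d$.
A \emph{feedback} is a smooth ($C^\infty$) map
$u:[0,T]\times\RR^d\to\RR^p$ such that every solution of
$\dot x=Ax+Bu(t,x)$ extends to the whole interval $[0,T]$.
The map $\varphi:x(0)\mapsto x(T)$ is then an orientation preserving
diffeomorphism of $\RR^d$. We say that $\varphi$ is \emph{attained}
in time $T$.

Brockett \cite{Brockett1,Brockett2} raised the problem of deciding which
diffeomorphisms are attained. Controllability allows us to steer each
point $z$ to $\varphi(z)$ separately. For these trajectories to come from a
feedback, they must never collide and must fill the space at every instant.
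Brockett studied a restricted class of targets by means of minimum energy
controls, and Raginsky \cite{Raginsky} considered a larger class.
Abdelgalil and Georgiou \cite{AG} proved that every \emph{linear} map with
positive determinant is attained in any time, and obtained partial results
for nonlinear maps.
The theorems of Agrachev and Caponigro \cite{AC1,AC2} on control of
diffeomorphisms assume that the controlled vector fields are bracket
generating; for \eqref{eq:system} this means $\rank B=d$.
To our knowledge, whether all orientation preserving diffeomorphisms are
attained has not been decided for any controllable system with $\rank B<d$.
Our main result decides it for all systems.

\begin{theo}
\label{theo:main}
Let $T>0$. The system \eqref{eq:system} attains every orientation preserving
diffeomorphism of $\RR^d$ in time $T$ if and only if it is controllable and
\[ (d,\rank B)\ne(2,1). \]
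A controllable system with $(d,\rank B)=(2,1)$ fails to attain, in any time,
some real analytic, area preserving diffeomorphism.
\end{theo}

No assumption is made on the derivatives of the diffeomorphism or on its
behavior at infinity. Here are two consequences. The first concerns the
equation which motivated Brockett; see \cite{CGP,HPR} for the approach
to steering densities by optimal transport.

\begin{coro}
\label{coro:liouville}
Assume that \eqref{eq:system} is controllable and $(d,\rank B)\ne(2,1)$.
Given $T>0$ and smooth positive probability densities $\rho_0,\rho_T$ on
$\RR^d$, there is a feedback for which the Liouville equation
$\partial_t\rho+\operatorname{div}(\rho\,(Ax+Bu))=0$
takes $\rho_0$ to $\rho_T$.
\end{coro}

\begin{coro}
\label{coro:scalar}
For $d\ge3$, every orientation preserving diffeomorphism of $\RR^d$ is the
period map of a scalar equation $y^{(d)}=f(t,y,y',\ldots,y^{(d-1)})$,
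with $f$ smooth and $1$-periodic in $t$. This is false for $d=2$.
\end{coro}

It is shown in \cite{AG} that no formula for a linear feedback can be
continuous on the whole group $\GL_d^+$ of targets.
For compact families of targets, linear or not, there is only one
obstruction of this kind.

\begin{theo}
\label{theo:families}
Assume that \eqref{eq:system} is controllable and $(d,\rank B)\ne(2,1)$.
Let $(\varphi_q)_{q\in K}$ be a smooth family of orientation preserving
diffeomorphisms of $\RR^d$, where $K$ is a compact manifold.
This family is attained in time $T$ by a smooth family of feedbacks if and
only if the map $K\to\GL_d^+$, $q\mapsto D\varphi_q(0)$,
is homotopic to a constant.
\end{theo}

We now describe the method. Write $d=n+1$.
A smooth curve $\gamma:J\to\RR^d$ is \emph{locally convex} if
$\det(\gamma,\gamma',\ldots,\gamma^{(n)})>0$.
It is \emph{non-convex} if some function $\langle\gamma(t),\xi\rangle$,
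$\xi\ne0$, has more than $n$ zeros in $\interior J$,
counted with multiplicity.
For a system with one input, the flow of a linear feedback is the Wronski
matrix of a locally convex curve. Each loop of this curve gives us the
opportunity to apply a fixed number of nonlinear shears.
A diffeomorphism may need more and more shears as we approach infinity.
The number of loops must therefore grow with the initial condition,
while the endpoints of the curve stay fixed.

Goulart and Saldanha \cite{GS} encode a locally convex curve by a word,
its \emph{itinerary}, and build a CW complex $\cD_n$ with one cell for each
word. Along the edges of $\cD_n$, one letter can be traded for arbitrarily
many loops. They make this trade over an open set of parameters, following
the edge path only part of the way near the boundary of the set
\cite[Proposition 11.3]{GS}.
This is the idea we use, with the initial condition as the parameter.
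It has antecedents in \cite{Little,Saldanha,SS}, and was applied to Engel
structures in \cite{CPP}. The only fact about $\cD_n$ which we need to quote is the
description of its connected components, a result which goes back to
Little \cite{Little} and M.~Shapiro \cite{Shapiro}.

There is a new difficulty in our setting. Curves with different parameters
are not independent, since the corresponding trajectories must not collide.
This forces the trade to be made slowly, over a region whose size depends
on the number of loops. We overcome the difficulty by first dilating a fixed
shell: a radial dilation costs $d$ shears, however large its ratio.

The same mechanism works near a trajectory of a nonlinear system
\begin{equation}
\label{eq:nonlinear}
\dot x=f_0(t,x)+u\,f_1(t,x)
\end{equation}
on a manifold $M$ of dimension $d=n+1$.
Assume that $f_0$ generates diffeomorphisms $F_t$, $t\in[0,T]$, with
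$F_0=\id$. Set $V(t,z)=DF_t(z)^{-1}f_1(t,F_t(z))$.
Fix $z_0\in M$ and write $v(t)=V(t,z_0)$.
Suppose that $v,v',\ldots,v^{(n)}$ are linearly independent on an interval
$J\subset[0,T]$, and let $\gamma(t)$ be a smooth nonzero covector
annihilating $v(t),\ldots,v^{(n-1)}(t)$.
If $\gamma$ is non-convex for some such $J$, we say that the trajectory of
$z_0$ \emph{has conjugate points}.

\begin{theo}
\label{theo:nonlinear}
Assume that $d\ge3$ and that the trajectory of $z_0$ has conjugate points.
Then $z_0$ has a neighborhood $O$ with the following property.
If $\psi$ is joined to the identity by an isotopy with compact support in
$O$, then \eqref{eq:nonlinear} attains $F_T\circ\psi$ in time $T$,
by a feedback with compact support.
\end{theo}

The point is that $O$ and $T$ do not depend on $\psi$, whose derivatives may
be arbitrarily large.

In Section~\ref{sect:curves} we review locally convex curves and prove the
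form of the trade which we need.
In Section~\ref{sect:shears} we convert loops into shears.
Section~\ref{sect:step} contains Proposition~\ref{prop:step}, the inductive
step of the main construction.
Section~\ref{sect:plane} treats the exceptional system.
Theorems~\ref{theo:main} and~\ref{theo:families} and the corollaries are
proved in Section~\ref{sect:proof}, and Theorem~\ref{theo:nonlinear} in
Section~\ref{sect:nonlinear}.
Section~\ref{sect:final} lists some remaining questions.

\section{Locally convex curves}
\label{sect:curves}

From now on, intervals are compact and maps are smooth unless we say otherwise.
We write $\DD(r)=\{z\in\RR^d:|z|\le r\}$ and take $d=n+1\ge2$.

Let $\gamma:J\to\RR^d$ be locally convex. Orthonormalizing
$\gamma,\gamma',\ldots,\gamma^{(n)}$ gives a curve in $\SO_d$.
Its lift $\Gamma:J\to\Spin_d$ to the double cover is the \emph{frame} of
$\gamma$. With $\fa_j=e_{j+1}e_j^\top-e_je_{j+1}^\top$ we have
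\begin{equation}
\label{eq:frenet}
\Gamma^{-1}\Gamma'=\kappa_1\fa_1+\cdots+\kappa_n\fa_n,\qquad \kappa_j>0.
\end{equation}
We call $\kappa=(\kappa_1,\ldots,\kappa_n)$ the \emph{curvature}.
Conversely, if $\Gamma$ solves \eqref{eq:frenet}, then the product of
$\Gamma e_1$ by any positive function is a locally convex curve with
frame $\Gamma$. We quote the following result.

\begin{prop}[\cite{Little,Shapiro,GS}]
\label{prop:connected}
Let $n\ge2$. Consider two non-convex locally convex curves on $[a,b]$ whose
frames agree, in $\Spin_d$, at $a$ and at $b$.
They are joined by a path of locally convex curves with these end frames,
along which the curvature varies continuously in the uniform norm.
\end{prop}

\begin{rem}
\label{rem:complex}
For Theorems~\ref{theo:main} and~\ref{theo:families} we only need the case
$\Gamma(b)=\pm\Gamma(a)$, which is contained in
\cite[Proposition 7.1 and Remark 7.2]{GS}.
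The itinerary of a curve has one letter, a permutation, for each time at
which the osculating flag fails to be transverse to the initial flag.
Curves with a given itinerary form a contractible stratum, and the dual
complex $\cD_n$ has the homotopy type of the space of curves.
Its vertices are words in the generators $a_1,\ldots,a_n$ of $S_{n+1}$.
There are edges replacing $a_1$ by $a_2a_1a_2$ and $a_2$ by $a_1a_2a_1$,
so that
\[ a_1\sim a_2a_1a_2\sim a_1a_2a_1a_2a_1a_2a_1a_2a_1\sim a_1a_1a_1a_1a_1. \]
In this way a non-empty word can be made as long as we wish.
For $n=1$ there are no edges, and the proposition is false.\fim
\end{rem}

Fix matrices $Q_1,\ldots,Q_d\in\SO_d$ with $Q_ie_d=e_i$.
A locally convex curve \emph{has $m$ rounds} on $J$ if there are times
$t_1<\cdots<t_{md}$ in $\interior J$ such that $\Gamma(t_j)$ projects to
$Q_i$ whenever $j\equiv i\pmod d$. Rounds are our way of counting loops.

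If $\gamma$ has three rounds, its restriction to $[t_1,t_{2d+1}]$ is
non-convex. Indeed, $\langle\gamma,e_2\rangle$ has zeros of multiplicity $n$
at both $t_2$ and $t_{d+2}$. The end frames of this restriction agree up to sign.

The next lemma is a version of the phone wire construction of
\cite{SS,Saldanha}.

\begin{lemma}
\label{lemma:wire}
Consider germs of locally convex curves at $a$ and at $b$, together with
frames in $\Spin_d$. For every $m$ there is a locally convex curve on $[a,b]$
which has these germs, these end frames and $m$ rounds.
\end{lemma}

\begin{proof}
Let $\Lambda=\sum_j\sqrt{j(d-j)}\,\fa_j$. Its eigenvalues are
$(n-2k)\sqrt{-1}$, $0\le k\le n$, so $\exp(2\pi\Lambda)$ is the identity in
$\SO_d$. Let $I$ be the middle third of $[a,b]$ and let $N$ be large.
Choose a curvature which agrees with the given ones near $a$ and $b$ and
satisfies $\sum\kappa_j\fa_j=N\Lambda$ near $I$.
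Solve \eqref{eq:frenet} forwards from $a$ and backwards from $b$.
Near the two ends of $I$ these solutions have the form
$P_-\exp(Nt\Lambda)$ and $P_+\exp(Nt\Lambda)$, with $P_\pm\in\Spin_d$.

Choose $P:I\to\Spin_d$ equal to $P_\pm$ near the ends, and equal to lifts of
$Q_1,\ldots,Q_d,Q_1,\ldots,Q_d$ on $md$ successive disjoint subintervals.
Since $\Spin_d$ is compact and connected, we can take these subintervals,
and bounds for the first $n$ derivatives of $P$, independent of $P_\pm$ and
hence of $N$. On $I$ set $\gamma(t)=P(t)\exp(Nt\Lambda)e_1$. Then
\[ N^{-j}\gamma^{(j)}(t)=P(t)\exp(Nt\Lambda)\Lambda^je_1+O(1/N),
\qquad 0\le j\le n. \]
The matrix $(e_1,\Lambda e_1,\ldots,\Lambda^ne_1)$ is upper triangular with
positive diagonal. Thus, for large $N$, the curve $\gamma$ is locally convex.
Its frame is uniformly close to $P(t)\exp(Nt\Lambda)$, and equal to it on
intervals where $P$ is constant.
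In particular $\gamma$ joins the two outer solutions smoothly, with the
correct lift. Each of the $md$ subintervals contains a time with
$Nt\in2\pi\ZZ$, which gives the rounds.
Finally, multiply by a positive function to match the norms of the germs.
\end{proof}

\begin{lemma}
\label{lemma:trade}
Let $n\ge2$ and let $\gamma:J\to\RR^d$ be a non-convex locally convex curve.
For every $m$ there is a smooth family $(\gamma_s)_{s\in[0,1]}$ of locally
convex curves, all equal to $\gamma$ on a fixed neighborhood of $\partial J$,
such that $\gamma_0=\gamma$ and $\gamma_1$ has $m$ rounds.
\end{lemma}

\begin{proof}
We may assume $m\ge3$. Choose $[a,b]\subset\interior J$ on which $\gamma$ is
non-convex; if $\gamma$ has three rounds, take $[a,b]=[t_1,t_{2d+1}]$.
Lemma~\ref{lemma:wire} gives a curve $\gamma_1$ with $m$ rounds on $[a,b]$
which agrees with $\gamma$, frame included, outside a compact subset of
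$(a,b)$. We may take $|\gamma_1|=|\gamma|$.
Proposition~\ref{prop:connected} joins the two restrictions to $[a,b]$ by a
path with fixed end frames. Let $\kappa^s$ be its curvature.

Replace $\kappa^s(t)$ by a positive function, smooth in $(s,t)$, which is
unchanged for $s=0,1$ and equals $\kappa^0(t)$ for $t$ near $a$ and $b$.
The change can be made arbitrarily small in $L^1[a,b]$, uniformly in $s$.
To do so, first approximate uniformly, and then interpolate linearly with $\kappa^0$
on short end intervals on which $\kappa^0=\kappa^1$.
Extend by the curvature of $\gamma$ and integrate from the left end of $J$,
keeping the norm $|\gamma|$.

The resulting curves equal $\gamma$ to the left of $a$ and $H_s\gamma$ to the
right of $b$. Here $H_s\in\SO_d$ is smooth in $s$, as close to the identity
as we wish, and equal to it for $s=0,1$.
Fix a function $\beta$ equal to $1$ near $b$ and to $0$ near the right end of
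$J$. To the right of $b$, replace $H_s\gamma(t)$ by
$\exp(\beta(t)\log H_s)\gamma(t)$.
This is locally convex when $H_s$ is close enough to the identity.
\end{proof}

\section{Flows and shears}
\label{sect:shears}

In this section and the next two we work with the chain of integrators
\begin{equation}
\label{eq:chain}
\dot x_1=x_2,\quad\ldots,\quad\dot x_n=x_d,\quad\dot x_d=u.
\end{equation}
A \emph{trajectory} is a curve $(y,y',\ldots,y^{(n)})$, where $y$ is any
smooth function. Trajectories form a vector space.
A \emph{flow} on $J$ is a smooth family $(\Phi_t)_{t\in J}$ of diffeomorphisms
of $\RR^d$ such that $t\mapsto\Phi_t(z)$ is a trajectory for every $z$.
A flow determines a feedback, namely the last coordinate of
$(\partial_t\Phi_t)\circ\Phi_t^{-1}$.
Thus $\varphi$ is attained in time $T$ if and only if there is a flow on
$[0,T]$ with $\Phi_0=\id$ and $\Phi_T=\varphi$.

For a locally convex curve $\gamma$, let $W(t)$ be the matrix with rows
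$\gamma(t),\ldots,\gamma^{(n)}(t)$.
Then $W(t)z$ is the trajectory of $y=\langle\gamma,z\rangle$, so $W$ is a flow.
We call it a \emph{linear flow}, and speak of the rounds of $W$ meaning those
of $\gamma$. Set $v(t)=W(t)^{-1}e_d$. For any curve $w$ in $\RR^d$,
\begin{equation}
\label{eq:moving}
W(t)w(t)\text{ is a trajectory}\iff \dot w(t)\in\RR\,v(t)\text{ for all }t.
\end{equation}
Since $W^\top$ is the product of $\Gamma$ and an upper triangular matrix with
positive diagonal, $v$ is a positive multiple of $\Gamma e_d$.
During a round, therefore, $v$ points successively along $e_1,\ldots,e_d$.

An \emph{$i$-shear} is an orientation preserving diffeomorphism of the form
$z\mapsto z+g(z)e_i$ which agrees with a linear map outside a compact set.
Notice that $dg$ is then bounded and $\inf(1+\partial_ig)>0$.
A \emph{block} is a product $S_d\circ\cdots\circ S_1$, where $S_i$ is an
$i$-shear. The block is \emph{relative to} a set $C$ if every $S_i$ fixes $C$
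pointwise. The following factorization is classical.

\begin{lemma}
\label{lemma:block}
Let $G$ be a diffeomorphism of $\RR^d$ which agrees with a linear map outside
a compact set. If the leading principal minors of $DG$ are everywhere
positive, then $G$ is a block relative to its set of fixed points.
\end{lemma}

\begin{proof}
Set $P_i(z)=(G_1(z),\ldots,G_i(z),z_{i+1},\ldots,z_d)$ for $0\le i\le d$.
This map has positive Jacobian and is linear outside a compact set.
It is thus a proper local diffeomorphism of $\RR^d$, hence a diffeomorphism.
Take $S_i=P_i\circ P_{i-1}^{-1}$.
If $G(z)=z$, then $P_i(z)=z$ for every $i$.
\end{proof}

\begin{example}
\label{example:radial}
A \emph{radial map} is a map $R(z)=h(|z|)z/|z|$, where $h$ is a
diffeomorphism of $[0,\infty)$ which is linear near $0$ and near $\infty$.
The matrix $DR$ is symmetric, with positive eigenvalues $h'(|z|)$ and
$h(|z|)/|z|$. Thus $R$ and $R^{-1}$ are single blocks relative to the fixed
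points of $R$, no matter how much $h$ stretches.\fim
\end{example}

\begin{example}
\label{example:isotopy}
Let $\psi$ be joined to the identity by a compactly supported isotopy which
fixes $C$ pointwise. Subdividing the isotopy, we write $\psi$ as a product of
maps which are $C^1$ close to the identity, have compact support and fix $C$.
Hence $\psi$ is a finite product of blocks relative to $C$.\fim
\end{example}

We say that a linear flow $W$ on $J$ \emph{carries} $\psi$ relative to $C$ if
there is an isotopy $(\Xi_t)_{t\in J}$, fixing $C$ pointwise, such that
$W(t)\circ\Xi_t$ is a flow, $\Xi_t=\id$ near the left end of $J$ and
$\Xi_t=\psi$ near the right end.

\begin{lemma}
\label{lemma:carry}
A linear flow with $m$ rounds carries, relative to $C$, every product of $m$
blocks relative to $C$.
\end{lemma}

\begin{proof}
A flow composed on the right with a fixed diffeomorphism is a flow.
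Using disjoint intervals around the times $t_j$, it therefore suffices to
carry one shear $z\mapsto z+g(z)e_i$ on an interval $I$ having an interior
point $t_*$ with $c\,v(t_*)=e_i$, $c>0$.

Let $\epsilon>0$. We construct a curve $w$ satisfying \eqref{eq:moving},
equal to $0$ near the left end of $I$ and to $e_i$ near the right end,
and staying within $\epsilon$ of the segment from $0$ to $e_i$.
Let $\delta\ge0$ be a bump function with integral $1$ concentrated near
$t_*$. The primitive $w_0$ of $c\,\delta v$ starting at $0$ stays close to the
segment. It ends at $e_i-\xi$, with $\xi$ as small as we wish.
Fix a function $\beta$ equal to $0$ near the left end and to $1$ near the
right end. Let $Ww_1$ be the trajectory of $y=\beta\langle\gamma,\xi\rangle$.
Then $w_1$ goes from $0$ to $\xi$ and has size $O(|\xi|)$.
Take $w=w_0+w_1$.

Now set $\Xi_t(z)=z+g(z)w(t)$. By \eqref{eq:moving}, each curve
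$W(t)\Xi_t(z)$ is a trajectory. The Jacobian of $\Xi_t$ is
\[ 1+dg_z(w(t))\ \ge\ \min\{1,\inf(1+\partial_ig)\}-\epsilon\sup|dg|, \]
and the right hand side is positive for small $\epsilon$.
If $w(t)\ne0$, the map $\Xi_t$ preserves each line parallel to $w(t)$, and
its derivative along the line is this same Jacobian.
Hence $\Xi_t$ is a diffeomorphism. It fixes all zeros of $g$.
\end{proof}

The curve $w_1$ above exists for every $\xi$ and on every interval.
Thus the vectors $v(t)$ span $\RR^d$ on every interval.

\section{Creating rounds}
\label{sect:step}

The aim of this section is to show that five rounds are enough to carry any
number of blocks outside a ball, with five rounds left over for later use.

\begin{prop}
\label{prop:step}
Let $d\ge3$ and $r>0$. Let $W$ be a linear flow with five rounds on $J$, and
let $\psi$ be a product of $m$ blocks relative to $\DD(2r)$.
Then $W$ carries $\psi$ relative to $\DD(r)$.

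Moreover, the isotopy $\Xi$ can be chosen so that there are an interval
$J'\subset\interior J$ and a linear flow $W'$ with five rounds on $J'$ for which
\begin{equation}
\label{eq:spare}
W(t)\Xi_t(z)=W'(t)z,\qquad |W'(t)z|\ge|z|,
\qquad t\in J',\quad |z|\ge2r.
\end{equation}
\end{prop}

Before the proof, we show that a path of linear flows yields a single
nonlinear flow, provided it is traversed slowly as a function of $\log|z|$.

\begin{lemma}
\label{lemma:slow}
Let $(W_s)_{s\in[0,1]}$ be a smooth family of linear flows on $I$, independent
of $s$ near $\partial I$, and let $r>0$.
For every sufficiently large $L$ there is a flow $\Theta$ on $I$, equal to
$W_0$ near $\partial I$, such that
\[ \Theta_t(z)=W_0(t)z\ \text{ for }|z|\le r,\qquad
\Theta_t(z)=W_1(t)z\ \text{ for }|z|\ge Lr. \]
\end{lemma}

\begin{proof}
Choose $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,r]$ and to $1$ on
$[Lr,\infty)$, with $|x\chi'(x)|\le2/\log L$.
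Set $\Theta_t(z)=W_{\chi(|z|)}(t)z$. For fixed $z$ this is a trajectory. Also,
\[ D\Theta_t(z)=W_{\chi(|z|)}(t)+O(1/\log L) \]
uniformly in $t$ and $z$. The matrices $W_s(t)$ form a compact subset of
$\GL_d^+$, so $\Theta_t$ is a local diffeomorphism for large $L$.
Being linear outside a ball, it is proper, and hence a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Divide $J$ into consecutive intervals $I_1,I_2,I_3$ on which $W$ has one,
three and one rounds, respectively.
Apply Lemma~\ref{lemma:trade} on $I_2$. We obtain linear flows $W_s$, equal to
$W$ near $\partial I_2$, such that $W_0=W$ and $W_1$ has $5+m$ rounds.
Divide $I_2$ into consecutive intervals $J'$ and $J''$ on which $W_1$ has
five and $m$ rounds, respectively.

Let $\Theta$ be given by Lemma~\ref{lemma:slow}, with $L>1$ so large that
$|LW_1(t)z|\ge|z|$ for all $t\in I_2$ and all $z$.
Choose a radial map $R$ with
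\[ R(z)=z\ \text{ for }|z|\le r,\qquad R(z)=Lz\ \text{ for }|z|\ge2r. \]
By Example~\ref{example:radial} and Lemma~\ref{lemma:carry}, $W$ carries $R$
on $I_1$ and $R^{-1}$ on $I_3$, both relative to $\DD(r)$.
Call the isotopies $\Xi^1$ and $\Xi^3$.
Similarly, $W_1$ carries $\psi$ on $J''$ relative to $\DD(2r)$.
Call this isotopy $\Xi^2$, and extend it to $J'$ by the identity. Define
\[ \Phi_t=\begin{cases}
W(t)\circ\Xi^1_t,& t\in I_1,\\
\Theta_t\circ R\circ\Xi^2_t,& t\in I_2,\\
W(t)\circ\Xi^3_t\circ R\circ\psi,& t\in I_3.
\end{cases} \]
Near the two junctions the formulas agree, giving $W(t)\circ R$ and
$W(t)\circ R\circ\psi$. Thus $\Phi$ is a smooth family of diffeomorphisms,
and it is a flow on $I_1$ and on $I_3$.

Consider $t\in I_2$. If $|z|\le2r$, then $\Phi_t(z)=\Theta_t(R(z))$, which is
a trajectory. If $|z|\ge2r$, then $|\Xi^2_t(z)|\ge2r$, since $\Xi^2_t$ is a
bijection fixing $\DD(2r)$ pointwise. In this case
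\[ \Phi_t(z)=L\,W_1(t)\,\Xi^2_t(z), \]
which is again a trajectory. Therefore $\Phi$ is a flow on $J$.

The isotopy $\Xi_t=W(t)^{-1}\circ\Phi_t$ fixes $\DD(r)$ pointwise. It equals
$\id$ near the left end of $J$ and $\psi$ near the right end.
Equation~\eqref{eq:spare} holds for $W'=LW_1$, whose curve has the same frame
as that of $W_1$.
\end{proof}

\section{The double integrator}
\label{sect:plane}

For $d=2$ rounds cannot be created. The classical argument of Sturm turns
this into a restriction on the attained maps.

\begin{prop}
\label{prop:plane}
Let $d=2$. If \eqref{eq:chain} attains $\varphi$, then every continuous choice
of the polar angle of $D\varphi(z)e_2$, $z\in\RR^2$, is bounded above.
\end{prop}

\begin{proof}
Let $\Phi$ be a flow with $\Phi_0=\id$ and $\Phi_T=\varphi$.
The vector $\xi(t,z)=D\Phi_t(z)e_2$ is nonzero and satisfies
$\dot\xi_1=\xi_2$. Let $\theta(t,z)$ be its polar angle, chosen continuous
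and with $\theta(0,z)=\pi/2$. Whenever $\xi_1=0$ we have
\[ \dot\theta=\frac{\xi_1\dot\xi_2-\xi_2\dot\xi_1}{|\xi|^2}=-1. \]
Thus $\theta$ can only cross the value $\pi/2$ downwards, and
$\theta(T,z)<\pi/2$ for all $z$.
Any other continuous choice differs from $\theta(T,\cdot)$ by a constant.
\end{proof}

\begin{example}
\label{example:twist}
Let $\varphi$ rotate each circle $|z|=r$ counterclockwise by the angle $r^2$.
This diffeomorphism is real analytic and preserves area.
At $z=(r,0)$ the vector $D\varphi(z)e_2$ has polar angle $\pi/2+r^2$.
Hence $\varphi$ is not attained in any time.\fim
\end{example}

\section{Proof of Theorems~\ref{theo:main} and~\ref{theo:families}}
\label{sect:proof}

We apply Proposition~\ref{prop:step} infinitely many times, on nested time
intervals and outside larger and larger balls.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
If all translations are attained, then every point can be reached from the
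origin, so the system is controllable. Assume from now on that it is.

By Heymann's lemma \cite{Heymann}, there are a matrix $E$ and a vector $c$
such that the single input pair $(A+BE,Bc)$ is controllable.
A further linear feedback and a linear change of coordinates turn this pair
into \eqref{eq:chain}; see \cite{Sontag}.
In these coordinates, every map attained by \eqref{eq:chain} is attained by
\eqref{eq:system}. If $\rank B=1$, the two systems have the same trajectories.
The case $(d,\rank B)=(2,1)$ therefore follows from
Example~\ref{example:twist}.

Let $\varphi$ be an orientation preserving diffeomorphism. The formula
\begin{equation}
\label{eq:alexander}
z\mapsto\frac{\varphi(sz)-\varphi(0)}{s}+s\varphi(0),\qquad s\in(0,1],
\end{equation}
extends smoothly to $s=0$ and joins $\varphi$ to $D\varphi(0)$.
Since $\GL_d^+$ is connected, there is an isotopy $(\varphi_s)$ from $\id$ to
$\varphi$. If $\rank B=d$, every isotopy is generated by a feedback and we are
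done. It remains to attain $\varphi$ with \eqref{eq:chain} for $d\ge3$.

\smallskip
\emph{Factoring $\varphi$.}
Set $r_k=2^k$. For each $k\ge0$, cut off the vector field generating
$(\varphi_s)$ outside a compact set containing the track of $\DD(r_{k+2})$.
We obtain a compactly supported isotopy $(\varphi^k_s)$, starting at the
identity, which agrees with $(\varphi_s)$ on $\DD(r_{k+2})$. Write
\[ \varphi^k=\varphi^k_1,\qquad \psi_0=\varphi^0,\qquad
\psi_k=(\varphi^{k-1})^{-1}\circ\varphi^k\quad(k\ge1). \]
The isotopy $(\varphi_s^{k-1})^{-1}\circ\varphi_s^k$ fixes $\DD(2r_k)$
pointwise. By Example~\ref{example:isotopy}, every $\psi_k$ is a finite
product of blocks, relative to $\DD(2r_k)$ if $k\ge1$.

\smallskip
\emph{The induction.}
We construct flows $\Phi^k$ on $[0,T]$, intervals $J_1\supset J_2\supset\cdots$
and linear flows $W^k$ with five rounds on $J_k$ such that, for all $k\ge0$,
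\begin{equation}
\label{eq:induction}
\begin{gathered}
\Phi^k_0=\id,\qquad\Phi^k_T=\varphi^k,\\
\Phi^k_t(z)=W^{k+1}(t)z\quad\text{for }t\in J_{k+1},\ |z|\ge r_{k+1}.
\end{gathered}
\end{equation}
Apply Lemma~\ref{lemma:wire} to the germ of $(1,t,\ldots,t^n/n!)$ at $0$ and
to its translate at $T$. We get a linear flow $W$, equal to the identity
matrix at $0$ and at $T$, with as many rounds as we wish.
Let $J_1$ be an initial interval containing five rounds, and let
$W^1=W|_{J_1}$. Use the remaining rounds to carry $\psi_0$.
This defines $\Phi^0$.

Given $\Phi^{k-1}$, apply Proposition~\ref{prop:step} to $W^k$, $r_k$ and
$\psi_k$. We obtain an isotopy $\Xi^k$ on $J_k$, an interval $J_{k+1}$ and a
linear flow $W^{k+1}$. Extend $\Xi^k$ by $\id$ before $J_k$ and by $\psi_k$
after $J_k$, and set
\[ \Phi^k_t=\Phi^{k-1}_t\circ\Xi^k_t. \]
For $|z|\le r_k$ the trajectory of $z$ is unchanged.
For $|z|\ge r_k$ we have $|\Xi^k_t(z)|\ge r_k$, so on $J_k$ the curve
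$\Phi^k_t(z)$ is the trajectory $W^k(t)\Xi^k_t(z)$.
Outside $J_k$ the isotopy $\Xi^k$ is locally constant.
Thus $\Phi^k$ is a flow, and \eqref{eq:induction} follows from \eqref{eq:spare}.

\smallskip
\emph{The limit.}
All $\Phi^j$ with $j\ge k$ agree on $[0,T]\times\DD(r_{k+1})$.
They define a smooth limit $\Phi$, made of trajectories, with $\Phi_0=\id$ and
$\Phi_T=\varphi$. Each $\Phi_t$ is an injective local diffeomorphism.
We must check that it is surjective.

If $t$ lies to the left of some $J_k$, then $\Phi_t=\Phi^{k-1}_t$.
If $t$ lies to the right of some $J_k$, then $\Xi^j_t=\psi_j$ for all
$j\ge k$, so that
$\Phi_t=\Phi^{k-1}_t\circ(\varphi^{k-1})^{-1}\circ\varphi$.
Finally, suppose that $t$ belongs to every $J_k$.
By \eqref{eq:induction}, the bijections $\Phi^k_t$ and $W^{k+1}(t)$ agree
outside $\DD(r_{k+1})$, so they take this ball to the same set.
For $k\ge1$ the inequality in \eqref{eq:spare} gives
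\[ \Phi_t[\DD(r_{k+1})]=W^{k+1}(t)[\DD(r_{k+1})]\supseteq\DD(r_{k+1}). \]
In all three cases $\Phi_t$ is onto.
Hence $\Phi$ is a flow, and $\varphi$ is attained.
\end{proof}

\begin{rem}
\label{rem:compact}
The construction of $\Phi^0$ does not use $d\ge3$.
Thus the double integrator can match any orientation preserving
diffeomorphism on any given compact set.
The obstruction in Proposition~\ref{prop:plane} is invisible to
approximation on compact sets.\fim
\end{rem}

\begin{proof}[Proof of Theorem~\ref{theo:families}]
If the family is attained by flows $\Phi_{q,t}$, then $D\Phi_{q,t}(0)$ is a
homotopy from a constant to $D\varphi_q(0)$.
Conversely, such a homotopy can be taken smooth. Together with
\eqref{eq:alexander} it gives a smooth family of isotopies from $\id$ to
$\varphi_q$. This settles the case $\rank B=d$.

For $d\ge3$, repeat the previous proof with $q$ as a parameter.
Since $K$ is compact, for each $k$ the cutoff function and the subdivision in
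Example~\ref{example:isotopy} can be chosen independently of $q$.
The shears given by Lemma~\ref{lemma:block} then depend smoothly on $q$ and
satisfy uniform bounds, so the curves $w$ in Lemma~\ref{lemma:carry} can also
be chosen independently of $q$.
The other choices in Proposition~\ref{prop:step} depend on $\psi$ only through
the number of blocks.
Each $\Phi^k$ is therefore smooth in $(q,t,z)$, and so is the limit.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{coro:liouville} and~\ref{coro:scalar}]
Two positive volume forms on $\RR^d$ with the same finite total volume are
related by an orientation preserving diffeomorphism \cite{GreeneShiohama}.
Attaining this diffeomorphism proves Corollary~\ref{coro:liouville}.

For Corollary~\ref{coro:scalar}, take $T=1$. The flow constructed above equals
$W(t)$ near $t=0$ and $W(t)\circ\varphi$ near $t=1$.
There the functions $y$ are polynomials of degree at most $n$, so the feedback
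vanishes. It thus extends to a smooth periodic function $f$.
The last claim follows from Example~\ref{example:twist}.
\end{proof}

\section{Proof of Theorem~\ref{theo:nonlinear}}
\label{sect:nonlinear}

The substitution $x=F_t(z)$ turns \eqref{eq:nonlinear} into $\dot z=uV(t,z)$.
An isotopy on an interval $I$, starting at the identity, is
\emph{$V$-steered} if it is generated by $uV$ for a function $u$ with compact
support in $\interior I\times M$. Its final map is then \emph{$V$-attained}
on $I$. We must show that $\psi$ is $V$-attained on $J$.

Maps attained on consecutive intervals can be composed.
Also, let $\Xi$ be $V$-steered and let $\tilde V(t,\cdot)=\Xi_t^*V(t,\cdot)$
be the \emph{pullback}. If $\tilde\Xi$ is $\tilde V$-steered, then
$\Xi_t\circ\tilde\Xi_t$ is $V$-steered.
In particular, if $\Xi$ ends at the identity, every $\tilde V$-attained map is
$V$-attained.

We work in a chart with $z_0=0$. Normalize $\gamma$ by
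$\langle\gamma,v^{(n)}\rangle=(-1)^n$. Differentiation shows that
$\langle\gamma^{(i)},v^{(j)}\rangle$ equals $0$ for $i+j<n$ and $(-1)^j$ for
$i+j=n$. After reflecting the chart if necessary, $\gamma$ is therefore
locally convex, and its linear flow satisfies $V(t,0)=W(t)^{-1}e_d$.
We then say that $V$ is \emph{modeled on} $W$.

The first lemma deals with small maps; compare with \cite{AC1}.

\begin{lemma}
\label{lemma:small}
Let $V$ be modeled on a linear flow on $I$.
There is a closed ball $U$ around $0$ such that every diffeomorphism $h$
supported in $U$ and sufficiently $C^1$ close to the identity is $V$-attained
on $I$. If $h$ has the $1$-jet of the identity at $0$, the isotopy can be
chosen with the same property.
\end{lemma}

\begin{proof}
Since the vectors $V(t,0)$ span $\RR^d$, there are functions $\beta_i$ with
compact support in $\interior I$ such that $\int_I\beta_i(t)V(t,0)\,dt=e_i$.
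Let $X(t,z,a)$ be the solution starting at $z$ with control
$\sum a_i\beta_i(t)$. Then $X(t,z,0)=z$. At the final time, $\partial_aX$ is
the identity matrix for $z=a=0$.
The implicit function theorem gives a smooth $\alpha$, defined near $(0,0)$
and with $\alpha(z,z)=0$, such that $a=\alpha(z,z')$ steers $z$ to $z'$.

The function $a(z)=\alpha(z,h(z))$ is $C^1$ small and supported in $U$.
Hence $\Xi_t(z)=X(t,z,a(z))$ is an isotopy ending at $h$.
It is steered by $u(t,\cdot)=\sum\beta_i(t)\,a_i\circ\Xi_t^{-1}$.
Under the last hypothesis we have $a(0)=0$ and $Da(0)=0$,
which gives the last claim.
\end{proof}

\begin{lemma}
\label{lemma:straight}
Let $d\ge3$, and let $V$ be modeled on the linear flow $W$ of a non-convex
curve on $J$. Given $m$, there is a $V$-steered isotopy ending at the identity
whose pullback $\tilde V$ has the following properties.
\begin{enumerate}
\item It is modeled on a linear flow with $m$ rounds, at times
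$t_1<\cdots<t_{md}$.
\item On an open ball $O$ around $0$, the field $\tilde V(t_j,\cdot)$ is a
nonvanishing multiple of $e_i$ whenever $j\equiv i\pmod d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reserve a short final interval $I\subset J$, so that the curve is still
non-convex before $I$. Apply Lemma~\ref{lemma:trade} before $I$, obtaining
linear flows $W_s$. Then apply Lemma~\ref{lemma:slow} to the reversed family.
We get a flow $\Theta$ equal to $W_1$ for small $z$, and equal to $W$ for
large $z$, near $\partial J$ and on $I$.
By \eqref{eq:moving}, the isotopy $W(t)^{-1}\circ\Theta_t$ is generated by
$u_0(t,z)V(t,0)$, where $u_0$ has compact support and $u_0(t,0)=0$.
This isotopy ends at the identity.

Steer $V$ by $\epsilon u_0(t,z/\epsilon)$.
In the variable $\zeta=z/\epsilon$ the equation reads
\[ \dot\zeta=u_0(t,\zeta)V(t,\epsilon\zeta). \]
As $\epsilon\to0$, the final map thus tends to the identity in $C^1$, and its
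support shrinks to $0$. The isotopy fixes $0$, and its derivative there is
exactly $W(t)^{-1}W_1(t)$. Its pullback is therefore modeled on $W_1$.

We now obtain the second property for $j=1,\ldots,md$ in turn.
At time $t_j$ the current pullback is a positive multiple of $e_i$ at the
origin. By the flow box theorem, its pullback by a suitable germ $h_j$ is
parallel to $e_i$ near $0$, where $h_j$ has the $1$-jet of the identity at $0$.
Cutting off $h_j-\id$ at a small scale, we may assume that $h_j$ is a
diffeomorphism with arbitrarily small support, arbitrarily $C^1$ close to the
identity. Attain it for the current pullback by Lemma~\ref{lemma:small}, on a
short interval just before $t_j$, and compose the isotopies.
This changes neither the model nor the fields at earlier times $t_{j'}$.

The final map is still $C^1$ close to the identity, has small support, and has
the $1$-jet of the identity at $0$.
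Undo it on $I$ by Lemma~\ref{lemma:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:nonlinear}]
Let $\tilde V$ and $O$ be as in Lemma~\ref{lemma:straight}, and let
$S(z)=z+g(z)e_i$ be a shear with compact support in $O$.
For $j\equiv i\pmod d$, the isotopy $z+sg(z)e_i$ is generated by multiples of
$\tilde V(t_j,\cdot)$. Use the same multiples of $\tilde V(t,\cdot)$, letting
$s$ go from $0$ to $1$ during a short interval around $t_j$.
In rescaled time, the equations converge smoothly to that of the isotopy as
the interval shrinks. Thus $S$ is a $C^1$ limit of maps which are
$\tilde V$-attained near $t_j$ and supported in the support of $g$.

Shrink $O$ so that Lemma~\ref{lemma:small} applies to $\tilde V$, after the
last round, for maps supported in $O$.
Small errors can then be corrected exactly. We have proved:
\begin{itemize}
\item[$(*)$] If a field is modeled on the linear flow of a non-convex curve,
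then for every $m$ there is a ball $O_m$ around $0$ such that every product of
$m$ blocks, with shears compactly supported in $O_m$, is attained.
\end{itemize}

It remains to remove the dependence on $m$.
Fix $\tilde V$ and $O$ as above, with five rounds.
Choose consecutive intervals $I_1,I_2,I_3$ containing one, three and one
rounds, followed by an interval for the final correction.
Let $\psi$ be as in the theorem. By Example~\ref{example:isotopy}, it is a
product of $m$ blocks whose shears are supported in a ball $\DD(r)\subset O$.

Statement $(*)$ applies to $\tilde V$ on $I_2$ and gives a ball $O_m$.
Take $\lambda\in(0,1)$ with $\DD(\lambda r)\subset O_m$.
Let $R$ be a radial map with compact support in $O$ such that
$R(z)=\lambda z$ on $\DD(r)$. The map
\[ \tilde\psi=R\circ\psi\circ R^{-1},\qquad
\tilde\psi(z)=\lambda\psi(z/\lambda), \]
is a product of $m$ blocks with shears supported in $\DD(\lambda r)$.
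It is therefore $\tilde V$-attained on $I_2$.
By Example~\ref{example:radial} and the first paragraph, $R$ and $R^{-1}$ are
$C^1$ limits of maps attained on $I_1$ and $I_3$, respectively, with supports
in a fixed compact subset of $O$.
We thus attain maps supported in $O$ and arbitrarily $C^1$ close to
$R^{-1}\circ\tilde\psi\circ R=\psi$.
Lemma~\ref{lemma:small} removes the error on the last interval.
\end{proof}

\section{Final remarks}
\label{sect:final}

Theorem~\ref{theo:main} says that the double integrator does not attain
everything, but we have not described the set it does attain.
We do not know whether the necessary condition in Proposition~\ref{prop:plane}
is also sufficient.

Our proof makes no attempt to keep the feedback small.
Estimates in terms of the derivatives of $\varphi$ would require a
quantitative version of Lemma~\ref{lemma:trade}.
The explicit edge paths in \cite[Example 7.4]{GS} are a natural starting point.

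Finally, the higher cells of $\cD_n$ also have a meaning here.
Consider the space of all flows of \eqref{eq:chain} with $\Phi_0=\Phi_T=\id$.
Applying \eqref{eq:alexander} to each $\Phi_t$ retracts this space, by a
deformation, onto the linear flows it contains.
These are the locally convex curves with prescribed jets at both ends, whose
topology is the subject of \cite{GS}.
It would be interesting to determine the homotopy type of the space of
feedbacks attaining a given nonlinear diffeomorphism.

\end{document}
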